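# The Exact Social Learning Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-lived agents receive a private signal about an unknown state in every period and see the past actions of their neighbors in a network. Brandl (2026) bounds the learning rate of the slowest agent under arbitrary strategies. We determine the best possible rate for every number of agents, every network, every finite state space, and any correlation between the agents' signals. This rate is a minimax of relative entropies. It is strictly smaller than Brandl's bound, requires no moment conditions, and is attained by simple strategies. With two states and conditionally independent signals, rational agents attain it without a planner in every equilibrium on the complete network. If signals are also identically distributed, they do so on every strongly connected network, provided that they are not too patient or that likelihood ratios are unbounded in both directions.

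## 1 Introduction

How quickly can a given group learn when its members see each other's choices but not each other's evidence? Brandl (2026) shows that, whatever strategies are used, some agent's probability of a mistake vanishes at an exponential rate of at most $r_{\mathrm{bdd}}$, a constant determined by the marginal signal distributions. A planner can approach this bound as the number of agents with independent signals tends to infinity. This leaves open what any fixed group can achieve, and how the answer depends on the network and on the correlation between signals.

We answer these questions in Brandl's model. Let $\mu_f$ be the distribution of one period's signal profile in state $f$, and let $D$ denote relative entropy. In a strongly connected network, the highest rate that all agents can achieve simultaneously is

$$
r^*=\min_{f\ne g}\ \inf_Q\ \max\Big\{D(Q\|\mu_f),\ D(Q^1\|\mu_g^1),\dots,D(Q^n\|\mu_g^n)\Big\},
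$$

where $Q$ ranges over distributions of signal profiles and superscripts denote marginals. No strategies exceed this rate (Theorem 1), and some strategies attain it (Theorem 2). In a general network, the same formula applies to each group that observes no outsider, and the slowest such group determines the rate. Brandl's bound corresponds to the choice $Q=\mu_f$, which is never optimal when his bound is positive.

The formula describes a wrong consensus. Suppose that the state is $f$, everybody plays the action suited to $g$, and the signals look like draws from $Q$. Such signals occur at the exponential cost $D(Q\|\mu_f)$. An agent who left the consensus on seeing them would also leave it in state $g$, at the cost $D(Q^i\|\mu_g^i)$. So one of the two mistakes must be tolerated.

We then ask whether rational agents reach $r^*$ by themselves. With two states and conditionally independent signals, they do so in every equilibrium on the complete network (Theorem 3). With identically distributed signals, they do so on every strongly connected network if their discount factor is below a threshold (Theorem 4). The threshold is positive, so myopic agents are always covered. It equals one if log-likelihood ratios are unbounded in both directions. For example, with normal signals, $n$ agents learn exactly $4n/(1+\sqrt n)^2$ times as fast as one agent, for any strongly connected network, any discount factor, and any equilibrium.

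Under these conditions, neither incentives nor missing links cost anything in terms of the learning rate. Two examples show that the equilibrium results can fail with more states or with unequal signals. One case remains open even for two states and independent, identically distributed signals: very patient agents with bounded signals on an incomplete network.

Section 2 reviews earlier work, Section 3 sets up the model, and Section 4 collects benchmarks. Sections 5 and 6 state the results for a planner and for equilibria. Section 7 explains the proofs, and Section 8 discusses their limits. Complete proofs are in the Appendix.

## 2 Related Work

### 2.1 Learning with Arbitrary Strategies

Our starting point is Theorems 1 and 2 of Brandl (2026), numbered as in the 2025 preprint. We take two ideas from his proofs. One is to handle correlation by isolating the signal trajectories of an agent given which somebody is likely to leave a consensus. The other is to let agents act on their own signals only when those are decisive, and to relay such actions through the network.

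### 2.2 Equilibrium Learning

Harel, Mossel, Strack, and Tamuz (2021) study myopic agents on the complete network, with two states and independent, identically distributed signals. They bound the learning rate from above by estimating the probability of a lasting wrong consensus. In their setting, the fixed-point equation for $r^*$ is theirs. We show that this bound holds for all strategies and that equilibria attain it. Huang, Strack, and Tamuz (2024) bound the equilibrium rate of forward-looking agents on strongly connected networks, and leave open whether it exceeds the autarky rate.

Two recent papers address that question. Liu (2026) is closest to ours. For symmetric binary signals, he proves that every sequential equilibrium on the complete network attains the rate of Harel et al., and that no sequential equilibrium on any network gives all agents a higher rate. For other finite signal distributions, he proves a strict gain over autarky on the complete network. Rospuskova (2026) proves a strict gain for myopic agents with symmetric signals on general networks. With normal signals on the complete network, her lower bounds range from about $1.208$ to $1.5$ times the autarky rate.

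Theorem 1 removes the equilibrium and distributional assumptions from Liu's upper bound. Theorem 3 extends his exact rate to arbitrary independent signals by a different argument. To our knowledge, Theorem 4 is the first exact equilibrium rate for general strongly connected networks.

### 2.3 Distributed Hypothesis Testing

Minimizing a joint relative entropy subject to constraints on the marginals is familiar from testing with one-bit or zero-rate messages (Han, 1987; Han and Kobayashi, 1989; Shalaby and Papamarcou, 1992). The local tests in Lemma 2 follow this literature and Hoeffding (1965). In those problems, messages are scarce but are not themselves decisions. Here communication is unrestricted, but every message is an action and may count as a mistake.

## 3 The Model

The agents are $N=\{1,\dots,n\}$ and the periods are $t=1,2,\dots$. The state $\omega$ is drawn from a prior $\pi_0$ with full support on a finite set $\Omega$, where $|\Omega|\ge2$. We write $\mathbb P_f$ and $\mathbb E_f$ for probability and expectation given $\omega=f$.

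### 3.1 Agents' Payoffs

In each period, agent $i$ chooses an action $a_t^i$ from a measurable space $A$ with measurable singletons. She receives the unobserved payoff $u(a_t^i,\omega)$. Each state $f$ has a unique optimal action $a_f$, and different states have different optimal actions.

### 3.2 Agents' Information

Before acting in period $t$, agent $i$ receives a signal $\mathfrak s_t^i$ in a standard Borel space $S$. In state $f$, the profiles $\mathfrak s_t=(\mathfrak s_t^i)_{i\in N}$ are independent across periods, each with distribution $\mu_f$ on $S^N$. The distributions $\mu_f$ are mutually absolutely continuous. We make no moment assumptions, and we allow any correlation across agents.

Agent $i$ also sees the past actions of her neighbors $N^i$, a set that includes $i$. Her information in period $t$ is the $\sigma$-field $\mathcal I_t^i$ generated by these actions and $\mathfrak s^i_{\le t}$.

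A *path* from $i$ to $j$ is a sequence of agents from $i$ to $j$ in which each observes the next. The network is *strongly connected* if there is a path from every agent to every other, and *complete* if $N^i=N$ for all $i$. A nonempty group $C\subset N$ is *closed* if $N^i\subset C$ for all $i\in C$. The group $N$ is always closed, and it is the only closed group in a strongly connected network.

### 3.3 Agents' Strategies

A strategy specifies each period's action as a measurable function of the agent's signals and observed actions so far. Randomization is covered by adding an independent uninformative component to the signals, which changes none of the rates defined below. The *learning rate* of agent $i$ is

$$
\liminf_{t\to\infty}-\frac1t\log\mathbb P(a_t^i\ne a_\omega).
$$

### 3.4 Leading Examples

Both examples have two states $f,g$, two actions, payoff $1$ for the correct action and $0$ otherwise, and signals that are conditionally independent and identically distributed (i.i.d.) across agents. In the *binary example*, each signal equals the state with probability $p\in(\frac12,1)$. In the *normal example*, signals are normal with a state-dependent mean and a fixed variance.

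## 4 Autarky and Public Signals

Let $D(Q\|\mu)=\int\log(dQ/d\mu)\,dQ$ if $Q\ll\mu$, and $D(Q\|\mu)=\infty$ otherwise. The best rate of an isolated agent is the Chernoff information of the hardest pair of states,

$$
r^i_{\mathrm{aut}}=\min_{f\ne g}\inf_q\max\{D(q\|\mu_f^i),D(q\|\mu_g^i)\}.
$$

We drop the index $i$ when signals are identically distributed. If all signals are public, the same formula holds with $\mu_f,\mu_g$ in place of their marginals. Brandl's bound is

$$
r_{\mathrm{bdd}}=\min_{f\ne g}\max_{i\in N}D(\mu_f^i\|\mu_g^i).
$$

## 5 Coordinated Learning

For a group $C$, let $\mu_f^C$ be the marginal of $\mu_f$ on $S^C$, and define

$$
r^*(C)=\min_{f\ne g}\ \inf_{Q\in\Delta(S^C)}\ \max\Big\{D(Q\|\mu_f^C),\ \max_{i\in C}D(Q^i\|\mu_g^i)\Big\},\qquad r^*=r^*(N).
$$

This is the public-signal formula, except that the divergence from state $g$ is measured one agent at a time. The rate $r^*$ is always finite, and $r^*<r_{\mathrm{bdd}}$ whenever $r_{\mathrm{bdd}}>0$ (Lemma 1).

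**Theorem 1 (The exact barrier).** *Consider any network, any strategies, and any closed group $C$.*

1. *Some agent in $C$ learns at a rate of at most $r^*(C)$. In particular, some agent learns at a rate of at most $r^*$.*
2. *If all agents in $C$ learn at a rate of at least $r^*(C)>0$, then $\mathbb P(a_t^i\ne a_\omega)=e^{-r^*(C)t+o(t)}$ for every $i\in C$.*

By the second part, no member of a closed group can learn faster than the barrier unless another learns more slowly. The next result shows that the barrier is the only obstacle.

**Theorem 2 (The barrier is attained).** *In any network, there are strategies under which every agent learns at a rate of at least $\min\{r^*(C): C\text{ closed}\}$. These strategies use only the actions $a_f$, $f\in\Omega$.*

Together, the two theorems solve the problem of a planner who maximizes the rate of the slowest agent. Its value is $r^*$ on every strongly connected network, and a richer action set does not raise it.

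For i.i.d. signals that distinguish all states, $r^*$ is strictly increasing in $n$. It equals $r_{\mathrm{aut}}$ for $n=1$ and tends to $r_{\mathrm{bdd}}$ as $n\to\infty$ (Lemma 1).

In the binary example, identify Bernoulli distributions with their parameters. Then $r^*=D(q\|1-p)$, where $q\in[\frac12,p)$ solves $nD(q\|p)=D(q\|1-p)$. For $p=0.75$, we get $r^*\approx0.197$ with two agents and $r^*\approx0.328$ with ten, whereas $r_{\mathrm{aut}}\approx0.144$ and $r_{\mathrm{bdd}}\approx0.549$.

In the normal example, the optimal $Q$ has normal marginals with the same variance as the signals. Hence $r^*$ solves $r=n(\sqrt{r_{\mathrm{bdd}}}-\sqrt r)^2$ with $r<r_{\mathrm{bdd}}$, which gives

$$
r^*=\frac{n}{(1+\sqrt n)^2}\,r_{\mathrm{bdd}}=\frac{4n}{(1+\sqrt n)^2}\,r_{\mathrm{aut}}.
$$

## 6 Equilibrium Learning

In this section, $\Omega=\{f,g\}$, the action set is finite, and $\mu_f\ne\mu_g$. Agent $i$ maximizes $\sum_t\delta^{t-1}\mathbb E\,u(a_t^i,\omega)$ for some $\delta\in[0,1)$. An *equilibrium* is a Nash equilibrium if $\delta>0$. If $\delta=0$, it is a profile in which every action almost surely maximizes the agent's expected current payoff.

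**Theorem 3 (Complete networks).** *Suppose that signals are conditionally independent across agents and the network is complete. For every $\delta\in[0,1)$, every equilibrium, and every agent $i$,*

$$
\mathbb P(a_t^i\ne a_\omega)=e^{-r^*t+o(t)}.
$$

The agents' signal distributions may differ here. When they coincide, the network need not be complete.

**Theorem 4 (Strongly connected networks).** *Suppose that signals are conditionally i.i.d. across agents, and let $\ell=\log(d\mu_f^i/d\mu_g^i)$. There is $\bar\delta\in(0,1]$, depending only on $u$, $\mu_f^i$, and $\mu_g^i$, with the following property. For every $\delta\in[0,\bar\delta)$, every number of agents, every strongly connected network, every equilibrium, and every agent $i$,*

$$
\mathbb P(a_t^i\ne a_\omega)=e^{-r^*t+o(t)}.
$$

*One can take $\bar\delta=1$ if $\ell$ is essentially unbounded above and below, and $\bar\delta=(2p-1)/p$ in the binary example.*

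Thus myopic agents on a directed cycle learn at the same rate as optimally coordinated agents on the complete network. Harel et al. (2021) suggest that learning could be improved by having agents overweight their own signals. By Theorems 1 and 3, no change in behavior raises the rate of the slowest agent in their model.

The last result needs no assumption on the network, patience, or correlation.

**Proposition 1.** *In every equilibrium, if $j$ observes $i\ne j$, then $j$ learns at a rate of at least $r^*(\{i,j\})$.*

So two agents who observe each other attain the barrier under any correlation. With i.i.d. signals, every agent who observes someone else learns strictly faster than in autarky.

## 7 Proof Outlines

### 7.1 About the Proofs of Theorems 1 and 2

Suppose that all agents learn faster than some rate $x$. In state $g$, a departure from the consensus $a_g$ in period $t$ then has probability well below $e^{-xt}$. Whether an agent departs depends only on her own signals and on the early history. We may therefore replace the later signals by draws from any $Q$ whose marginals have divergence at most $x$ from state $g$, and the consensus still survives forever with positive probability. A second change of measure shows that it survives until period $t$ in state $f$ with probability at least about $e^{-D(Q\|\mu_f)t}$.

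For Theorem 2, each agent tests each state against her own signals. Outside an event of probability $e^{-r^*t+o(t)}$, nobody rejects the true state and somebody rejects each false state. The agents keep a common candidate state, and move on to the next one whenever anybody objects.

### 7.2 About the Proofs of Theorems 3 and 4

A rational agent whose own signals reject $g$ almost never fails to play $a_f$. Hence a wrong consensus is no more likely than under the planner's strategies, up to subexponential factors. The task is to show that disagreement is not a larger source of mistakes.

On the complete network, signals remain independent conditional on the public history. After almost any disagreement, the history therefore identifies one agent whose test nearly reveals the state. The others can follow her.

On a general network there is no public history. Suppose instead that mistakes are too frequent, and consider an agent who wrongly plays $a_f$ for a long time while a neighbor dissents. Her signals over this stretch typically favor $f$ only weakly. In state $f$, it is far more likely that they favor $f$ strongly, and then she acts in the same way and the neighbor still dissents. So the neighbor would err too often in state $f$.

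It follows that a lasting mistake is almost always shared by all neighbors, and then by everyone. As a wrong consensus is rare, lasting mistakes are negligible. But then an agent whose neighbor has played $a_f$ for a long time can safely follow. The correct action thus spreads from any agent with decisive signals to the entire network.

## 8 Discussion

**Remark 1 (More than two states).** Theorem 3 fails with four states. Let $\Omega=\{0,1\}^2$ with a uniform prior, and let two myopic agents observe each other. An agent can guess the state, earning $1$ if she is right and $0$ otherwise, or take a safe action worth $3/4$. She takes the safe action whenever it is optimal. In each period, agent $i$ receives two independent binary signals: one about coordinate $i$ with precision $p$, and one about the other coordinate with precision $2/3$.

By induction, the history in which both agents always play safe is uninformative. Indeed, the trajectories consistent with it are invariant under flipping all signals about either coordinate. If an agent's weak signals alternate, she assigns probability at most $2/3$ to each state and continues to play safe. So the equilibrium rate is at most $\log(9/2)$ for every $p$. In contrast, $r^*\ge-\log(2\sqrt{p(1-p)})$, which tends to infinity as $p\to1$.

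**Remark 2 (Unequal signals).** The assumption of identical distributions cannot be dropped from Theorem 4. Take the binary example with a uniform prior and myopic agents 1 and 2, and add myopic agents 3 and 4 with uninformative signals. Let $N^1=\{1,3\}$, $N^2=\{2,4\}$, $N^3=\{1,2,3\}$, and $N^4=\{1,2,4\}$. Indifferent agents repeat their last action. Agent 3 starts with $a_f$ and agent 4 with $a_g$.

Suppose that agents 1 and 3 have only played $a_f$. The trajectories of agent 1 consistent with this form an increasing set, so her record is weak evidence for $f$. Agent 3 therefore switches only after a record of agent 2 that favors $g$. Hence her failure to switch weakly favors $f$, and agent 1 continues with $a_f$ as long as her own signals weakly favor $f$. The same holds for agents 2 and 4 with the states exchanged. While the two pairs disagree in this way, agents 3 and 4 are indifferent by symmetry.

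The disagreement thus lasts as long as the signals of agent 1 weakly favor $f$ and those of agent 2 weakly favor $g$. In state $f$, the first condition holds forever with positive probability. The second holds for $2k$ periods with probability at least $\frac1{k+1}\binom{2k}{k}(p(1-p))^k=e^{-2kr_{\mathrm{aut}}+o(k)}$, where $r_{\mathrm{aut}}$ is the autarky rate of agent 1. So the equilibrium rate is at most $r_{\mathrm{aut}}<r^*(\{1,2\})=r^*$.

**Remark 3 (Open cases).** We do not know whether Theorem 4 holds for all $\delta<1$ when signals are bounded. A patient agent's action need not be monotone in her belief within a bounded range of log-odds, and our proof needs a single signal to carry her across that range. We also do not know whether Theorem 3 extends to correlated signals for $n\ge3$. In both cases, the equilibrium rate lies between the bounds in Proposition 1 and Theorem 1.

---

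# APPENDIX

## A Preliminaries

We use the following standard facts.

* **Relative entropy** is jointly convex, is lower semicontinuous in total variation, and does not increase under coarsening. It is the limit of the relative entropies on any refining sequence of finite partitions that generates the $\sigma$-field. We also use Pinsker's inequality. See Gray (2011).
* **Method of types** (Dembo and Zeitouni, 2010, Section 2.1.1). The empirical distribution of $t$ independent draws from a distribution $\mu$ on $L$ points lies in a set $\Gamma$ with probability at most $(t+1)^L\exp(-t\inf_{Q\in\Gamma}D(Q\|\mu))$.
* **Harris's inequality** (Harris, 1960; Esary, Proschan, and Walkup, 1967). For finitely many independent real random variables, an increasing event $I$ and a decreasing event $J$ satisfy $\mathbb P(I\cap J)\le\mathbb P(I)\mathbb P(J)$.

Lemmas 1 and 2 are stated for $N$, but they apply to any group after discarding the other agents' signals. For $f\ne g$ and $x>0$, let

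$$
\phi_{f,g}(x)=\inf\{D(Q\|\mu_f): D(Q^i\|\mu_g^i)\le x\text{ for all }i\},\qquad r_{f,g}=\inf_{x>0}\max\{x,\phi_{f,g}(x)\}.
$$

Then $r^*=\min_{f\ne g}r_{f,g}$.

**Lemma 1.**

1. *The function $\phi_{f,g}$ is finite, non-increasing, and continuous. The number $r_{f,g}$ is finite, and if it is positive, it is the unique fixed point of $\phi_{f,g}$.*
2. *If $r_{\mathrm{bdd}}>0$, then $r^*<r_{\mathrm{bdd}}$.*
3. *If signals are conditionally i.i.d. across agents and $\mu_f^i\ne\mu_g^i$ for all $f\ne g$, then $r^*$ is positive, strictly increasing in $n$, and converges to $r_{\mathrm{bdd}}$.*

*Proof.* (1) Let $\nu$ be $\mu_g$ conditioned on $\{d\mu_g/d\mu_f\le M\}$. Then $D(\nu\|\mu_f)<\infty$, and $D(\nu^i\|\mu_g^i)\le D(\nu\|\mu_g)\to0$ as $M\to\infty$. So $\phi_{f,g}$ is finite. It is non-increasing and convex, hence continuous on $(0,\infty)$. Thus $\phi_{f,g}(x)-x$ is continuous and decreases strictly to $-\infty$. Either it has a unique zero, which is $r_{f,g}$, or it is always negative and $r_{f,g}=0$.

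(2) If $r_{\mathrm{bdd}}=\infty$, use (1). Otherwise let $f,g$ attain $r_{\mathrm{bdd}}$. The choice $Q=\mu_f$ shows that $\phi_{f,g}(r_{\mathrm{bdd}})=0$, so $r_{f,g}<r_{\mathrm{bdd}}$.

(3) Under independence, $D(Q\|\mu_f)\ge\sum_iD(Q^i\|\mu_f^i)$, with equality for product measures. Hence $\phi_{f,g}=n\varphi$, where $\varphi$ is the corresponding function for one agent. By Pinsker's inequality and lower semicontinuity, $\varphi(x)>0$ for $x<D(\mu_f^i\|\mu_g^i)$, and $\varphi$ vanishes from that point on. So the solution of $n\varphi(x)=x$ is positive and increases strictly to $D(\mu_f^i\|\mu_g^i)$. ∎

**Lemma 2 (Local tests).** *There are events $R^i_{g,t}$, determined by $\mathfrak s^i_{\le t}$, and numbers $\beta_t=e^{-r^*t+o(t)}$ such that, for all $i$, $t$, and $f\ne g$,*

$$
\mathbb P_g(R^i_{g,t})\le\beta_t\qquad\text{and}\qquad\mathbb P_f\Big(\bigcap_{j\in N}(R^j_{g,t})^c\Big)\le\beta_t.
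$$

We say that $i$ *rejects* $g$ in period $t$ if $R^i_{g,t}$ occurs.

*Proof.* Let $(\mathcal P_m)$ be a refining sequence of finite partitions generating the $\sigma$-field of $S$. Let $r_m$ be the value of $r^*$ when each signal is replaced by its cell in $\mathcal P_m$. Then $r_m$ is non-decreasing and at most $r^*$. We first show that $r_m\to r^*$.

Let $x>\lim r_m$. There are $f\ne g$ and, for infinitely many $m$, distributions $Q_m$ on $\mathcal P_m^N$ for which all $n+1$ divergences in the definition of $r_m$ are at most $x$. Along a diagonal subsequence, $Q_m$ converges on every $\mathcal P_k^N$. The limits $Q_{(k)}$ are consistent and satisfy the same bounds.

The densities of the $Q_{(k)}$ with respect to $\mu_f$ form a martingale that is bounded in $L\log L$. They therefore converge in $L^1$ to the density of a distribution $Q$ that restricts to $Q_{(k)}$ for every $k$. Letting $k\to\infty$ shows that $Q$ satisfies the same bounds. So $r^*\le x$, as claimed.

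Now choose $m=m(t)\to\infty$ so slowly that $|\mathcal P_m|^n\log(t+1)=o(t)$. Let $\hat Q$ be the empirical distribution of the first $t$ signal profiles on $\mathcal P_m^N$, and compute divergences on this partition. Define $R^i_{g,t}=\{D(\hat Q^i\|\mu_g^i)\ge r_m\}$. If nobody rejects $g$, then $D(\hat Q\|\mu_f)\ge r_m$ for every $f\ne g$, by the definition of $r_m$. The method of types gives both bounds with $\beta_t=(t+1)^{|\mathcal P_m|^n}e^{-r_mt}$. ∎

## B Omitted Proofs From Section 5

**Lemma 3 (Wrong consensus).** *If every agent learns at a rate greater than $x>0$, then for all $f\ne g$,*

$$
\mathbb P_f(a_t^i=a_g\text{ for all }i)\ge e^{-\phi_{f,g}(x)t-o(t)}.
$$

*Proof.* Fix $Q$ with $D(Q\|\mu_f)<\infty$ and $D(Q^i\|\mu_g^i)\le x$ for all $i$. Choose $\epsilon>0$ and $t_0$ such that $\sum_{t>t_0}e^{-\epsilon t}<1$ and

$$
\mathbb P_g(a_t^i\ne a_g)\le e^{-(x+3\epsilon)t}\qquad\text{for all }i\text{ and all }t>t_0.
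$$

We will increase $t_0$ below. Let $\mathbb Q$ be the law under which the signal profiles are independent, with distribution $\mu_g$ up to period $t_0$ and distribution $Q$ afterwards. For $t>t_0$, let $\mathcal G_t^i=\sigma(\mathfrak s_{\le t_0},\mathfrak s^i_{\le t})$.

Let $\tau$ be the first period after $t_0$ in which some agent does not play $a_g$. Consider the history that agrees with actual play up to $t_0$ and consists only of $a_g$ afterwards. Let $\tau^i$ be the first period after $t_0$ in which $i$'s strategy, applied to her signals and this history, does not prescribe $a_g$. Then $\{\tau^i=t\}\in\mathcal G_t^i$ and $\tau=\min_i\tau^i$.

*Step 1: Departures are covered by rare events that concern one agent.* For $t>t_0$, define

$$
p_t^i=\mathbb P_g(\tau=t\mid\mathcal G_t^i),\qquad E_t^i=\{p_t^i\ge e^{-\epsilon t}\}\in\mathcal G_t^i.
$$

Markov's inequality gives $\mathbb P_g(E_t^i)\le ne^{-(x+2\epsilon)t}$. Signals after period $v$ are independent of everything up to $v$, so $\mathbb P_g(\tau=v\mid\mathcal G_t^i)=p_v^i$ for $t_0<v\le t$. On $\{\tau^i=t\}$, we therefore have

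$$
1=\mathbb P_g(\tau\le t\mid\mathcal G_t^i)=\sum_{v=t_0+1}^tp_v^i\qquad\mathbb P_g\text{-almost surely}.
$$

Since $\sum_{v>t_0}e^{-\epsilon v}<1$, it follows that $\{\tau^i=t\}\subset\bigcup_{v=t_0+1}^tE_v^i$ up to a $\mathbb P_g$-null set in $\mathcal G_t^i$.

*Step 2: The consensus survives under $\mathbb Q$.* On $\mathcal G_t^i$, the law $\mathbb Q$ has density $\exp(M_t^i)$ with respect to $\mathbb P_g$, where

$$
M_t^i=\sum_{v=t_0+1}^t\log\frac{dQ^i}{d\mu_g^i}(\mathfrak s_v^i).
$$

In particular, the null sets from Step 1 are $\mathbb Q$-null. Hence

$$
\mathbb Q(\tau<\infty)\le\sum_i\mathbb Q\big(M_t^i>(x+\epsilon)t\text{ for some }t>t_0\big)+\sum_i\sum_{t>t_0}e^{(x+\epsilon)t}\,\mathbb P_g(E_t^i).
$$

The second term is at most $n^2\sum_{t>t_0}e^{-\epsilon t}$. Under $\mathbb Q$, the increments of $M^i$ are i.i.d. with mean at most $x$. By the strong law of large numbers, $\sup_{t>t_0}[M_t^i-(x+\epsilon)(t-t_0)]$ is almost surely finite, and its distribution does not depend on $t_0$. So both terms vanish as $t_0\to\infty$. Fix $t_0$ such that $\mathbb Q(\tau=\infty)\ge\frac12$.

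*Step 3: Passing to state $f$.* Let $Z_t$ be the density of $\mathbb Q$ with respect to $\mathbb P_f$ on $\sigma(\mathfrak s_{\le t})$. It exists because $\mu_g\ll\mu_f$ and $Q\ll\mu_f$. By the strong law, $\frac1t\log Z_t\to D(Q\|\mu_f)$ almost surely under $\mathbb Q$. So for every $y>D(Q\|\mu_f)$ and all large $t$,

$$
\mathbb P_f(\tau>t)\ge e^{-yt}\,\mathbb Q(\tau>t,\ Z_t\le e^{yt})\ge\tfrac14e^{-yt}.
$$

On $\{\tau>t\}$, everybody plays $a_g$ in period $t$. Taking the infimum over $y$ and $Q$ proves the lemma. ∎

*Proof of Theorem 1.* The actions in a closed group depend only on that group's signals, so we may assume $C=N$. Let $f,g$ satisfy $r_{f,g}=r^*$.

If all rates exceed $r^*$, choose $x>r^*$ below all of them. Then $\phi_{f,g}(x)\le x$, and Lemma 3 shows that every rate is at most $x$. This contradiction proves the first part.

If all rates are at least $r^*>0$, apply Lemma 3 with $x\uparrow r^*$. By Lemma 1, $\phi_{f,g}(x)\to r^*$. So every agent's mistake probability is at least $e^{-r^*t-o(t)}$, which proves the second part. ∎

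*Proof of Theorem 2.* We first assume that the network is strongly connected.

*Step 1: The strategies.* Order the states cyclically, and write $g^+$ for the successor of $g$. Divide time into blocks of $n$ periods. Each block starts with a candidate state $g$ that all agents know. The first candidate is arbitrary.

In the first period of a block, an agent plays $a_{g^+}$ if she rejects $g$ in the sense of Lemma 2, and $a_g$ otherwise. In each later period of the block, she plays $a_{g^+}$ if some agent in $N^i$ did so in the previous period, and $a_g$ otherwise.

Any two agents are joined by a path of length at most $n-1$. So in the last period of the block, everybody plays $a_{g^+}$ if anybody rejected $g$, and everybody plays $a_g$ if nobody did. The corresponding state is the next candidate.

*Step 2: The mistake probability.* Let the state be $f$. Call a block *good* if, in its first period, nobody rejects $f$ and every other state is rejected by somebody. By Lemma 2, a block that starts in period $v$ fails to be good with probability at most $(n+|\Omega|)\beta_v$.

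In a good block, a false candidate is replaced by its successor. If the candidate is $f$, it is retained and everybody plays $a_f$ throughout. So nobody errs in period $t$ if the current block and the preceding $|\Omega|-1$ blocks are good. The mistake probability is therefore at most $e^{-r^*t+o(t)}$.

*Step 3: General networks.* The minimal closed groups are disjoint and strongly connected. Let each such group $C$ use the above strategies, which give its members a rate of at least $r^*(C)$. Every other agent has a path to one of these groups. She copies the previous action of the next agent on a shortest path to their union. Her action is then that of a member of such a group, delayed by fewer than $n$ periods. ∎

## C Omitted Proofs From Section 6

Fix an equilibrium. Everything below also holds with $f$ and $g$ exchanged. Define

$$
\mathrm{err}_t=\sum_{i\in N}\big[\mathbb P_f(a_t^i\ne a_f)+\mathbb P_g(a_t^i\ne a_g)\big].
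$$

Under the hypotheses of Theorems 3 and 4, the marginals of some agent differ across states, so $r^*>0$ by Pinsker's inequality. By the second part of Theorem 1, it suffices for both theorems to prove

$$
\mathrm{err}_t\le e^{-r^*t+o(t)}.\tag{1}
$$

### C.1 Consequences of Rationality

Let $c(a,\omega)=u(a_\omega,\omega)-u(a,\omega)$ be the loss from action $a$. Let $\Lambda_t^i$ be the posterior log-odds of $f$ against $g$ given $\mathcal I_t^i$. Define

$$
\overline\lambda=\log\max_{a\ne a_f}\frac{(1-\delta)^{-1}c(a_f,g)-c(a,g)}{c(a,f)},\qquad
\underline\lambda=\log\max_{a\ne a_f}\frac{(1-\delta)c(a_f,g)-c(a,g)}{c(a,f)}.
$$

Both maxima are positive, as the choice $a=a_g$ shows. The width $\kappa=\overline\lambda-\underline\lambda$ is continuous in $\delta$ and is zero at $\delta=0$. The next lemma is a version of an observation of Huang et al. (2024); see also Liu (2026, Lemma 1).

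**Lemma 4.** *Almost surely, $\Lambda_t^i>\overline\lambda$ implies $a_t^i=a_f$, and $a_t^i=a_f$ implies $\Lambda_t^i\ge\underline\lambda$.*

*Proof.* On any event in $\mathcal I_t^i$, agent $i$ can deviate by playing a fixed action $a$ forever from period $t$ on. Losses are non-negative, so in equilibrium

$$
\mathbb E[c(a_t^i,\omega)\mid\mathcal I_t^i]\le(1-\delta)^{-1}\,\mathbb E[c(a,\omega)\mid\mathcal I_t^i]\qquad\text{for all }a\in A.
$$

For $\delta=0$, this is the definition of equilibrium. If $a_t^i\ne a_f$, the choice $a=a_f$ gives $\Lambda_t^i\le\overline\lambda$. If $a_t^i=a_f$, the choices $a\ne a_f$ give $\Lambda_t^i\ge\underline\lambda$. ∎

Lemma 4 yields a constant $K$ such that, for all $i$, $t$, and $B\in\mathcal I_t^i$,

$$
\mathbb P_f(B\cap\{a_t^i\ne a_f\})\le K\,\mathbb P_g(B),\tag{2}
$$

$$
\mathbb P_g(B)\le K\,\mathbb P_f(B)\qquad\text{if }B\subset\{a_t^i=a_f\}.\tag{3}
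$$

For $X,B\in\mathcal I_t^i$, apply (2) to $X\cap B$, and apply it with the states exchanged to $X\setminus B$. This gives

$$
\mathbb P_f(X,\,a_t^i\ne a_f)+\mathbb P_g(X,\,a_t^i\ne a_g)\le(K+1)\big[\mathbb P_f(X\setminus B)+\mathbb P_g(X\cap B)\big].\tag{4}
$$

In words, the agent does almost as well on $X$ as the rule that guesses $f$ exactly on $B$.

By (2) and Lemma 2, $\mathbb P_f(R^i_{g,t}\cap\{a_v^i\ne a_f\})\le K\beta_t$ for all $v\ge t$. Therefore

$$
\mathbb P_f(\text{no agent plays }a_f\text{ in all of the periods }t,\dots,t+k)\le\big(1+nK(k+1)\big)\beta_t.\tag{5}
$$

*Proof of Proposition 1.* Use the tests of Lemma 2 for the group $\{i,j\}$, and let

$$
B=R^j_{g,t}\cup\big(\{a_t^i=a_f\}\setminus R^j_{f,t}\big)\in\mathcal I^j_{t+1}.
$$

On $B^c$, either $j$ rejects $f$, or neither agent rejects $g$, or $i$ rejects $g$ but does not play $a_f$. So $\mathbb P_f(B^c)\le(2+K)\beta_t$. On $B$, either $j$ rejects $g$, or neither agent rejects $f$, or $i$ rejects $f$ but does not play $a_g$. So $\mathbb P_g(B)\le(2+K)\beta_t$. Now apply (4) to agent $j$ in period $t+1$, with $X$ the whole space. ∎

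### C.2 Complete Networks

*Proof of Theorem 3.* Fix $t$ and $\eta>0$, and write $R^i=R^i_{g,t}$. Let $H$ range over the action histories of periods $1,\dots,t$ that have positive probability, viewed as events. Each $H$ is a product of sets of individual signal trajectories. So the events $R^i$ are independent under $\mathbb P_f(\cdot\mid H)$.

Let $\mathcal H_0$ be the set of histories whose last action profile is neither unanimously $a_f$ nor unanimously $a_g$. On such a history somebody errs in either state, so $\sum_{H\in\mathcal H_0}\mathbb P_f(H)\le\mathrm{err}_t$.

For $H\in\mathcal H_0$, let $i(H)$ minimize $\mathbb P_f((R^i)^c\mid H)$, and put $y=\mathbb P_f(\bigcap_i(R^i)^c\mid H)$. By independence,

$$
\mathbb P_f\big((R^{i(H)})^c\mid H\big)\le y^{1/n}\le\eta+\eta^{1-n}y.
$$

Summing over $\mathcal H_0$ and using Lemma 2, we obtain

$$
\sum_{H\in\mathcal H_0}\big[\mathbb P_f(H\setminus R^{i(H)})+\mathbb P_g(H\cap R^{i(H)})\big]\le\eta\,\mathrm{err}_t+(\eta^{1-n}+n)\beta_t.\tag{6}
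$$

Let $B$ be the event that either everybody plays $a_f$ in period $t$, or $H\in\mathcal H_0$ and agent $i(H)$ plays $a_f$ in period $t+1$. For each $H\in\mathcal H_0$, apply (4) to agent $i(H)$ in period $t+1$, with $X=H$ and the guessing event $R^{i(H)}$. Bound the probability of a wrong consensus in period $t$ by (5). Together with (6), this gives

$$
\mathbb P_f(B^c)+\mathbb P_g(B)\le2(1+nK)\beta_t+(K+1)\big[\eta\,\mathrm{err}_t+(\eta^{1-n}+n)\beta_t\big].
$$

Every agent knows in period $t+2$ whether $B$ occurred. Another application of (4) yields

$$
\mathrm{err}_{t+2}\le n(K+1)^2\eta\,\mathrm{err}_t+K_\eta\beta_t,
$$

where $K_\eta$ does not depend on $t$. Choose $\eta$ with $n(K+1)^2\eta\le e^{-2r^*}$ and iterate to obtain (1). ∎

### C.3 Strongly Connected Networks

Assume that signals are conditionally i.i.d. across agents. By Lemma 1, $r^*<\mathbb E_f\ell\le\infty$, where $\ell$ is evaluated at a single signal.

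We first specify $\bar\delta$. We need a number $\alpha$ such that

$$
\mu_g^i(\ell>\alpha)\le e^{-r^*}\qquad\text{and}\qquad\mu_f^i(\ell>\alpha+\kappa)>0.\tag{7}
$$

Since $\mathbb E_ge^\ell=1$, Markov's inequality shows that every $\alpha\ge r^*$ satisfies the first condition.

* If $\ell$ is unbounded above, $\alpha=r^*$ works for every $\delta$.
* If $\ell$ is bounded above, take $\alpha=\mathbb E_f\ell$. As $\ell$ is not constant, (7) holds whenever $\kappa<\operatorname{ess\,sup}\ell-\mathbb E_f\ell$. This is the case for all small $\delta$, independently of $n$.
* In the binary example, take $\alpha=-\log\frac p{1-p}$. The first condition holds because $1-p\le e^{-r_{\mathrm{bdd}}}$. Since $\kappa=-2\log(1-\delta)$, the second holds for $\delta<(2p-1)/p$.

Choose $\bar\delta$ so that, for all $\delta<\bar\delta$, (7) can be satisfied for both orderings of the states.

Next, we decompose posteriors. Let $h$ be a history of the actions of $N^i$ before period $t$. Let $B_h$ be the set of the other agents' signal trajectories for which $i$'s neighbors play their part of $h$ when $i$ mechanically plays hers. The event that $i$ observes $h$ is the intersection of $B_h$ with an event determined by her own signals. By independence, on that event we have almost surely

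$$
\Lambda_t^i=\log\frac{\pi_0(f)}{\pi_0(g)}+\sum_{v\le t}\ell(\mathfrak s_v^i)+\psi_t^i(h),\qquad\text{where }\psi_t^i(h)=\log\frac{\mathbb P_f(B_h)}{\mathbb P_g(B_h)}.\tag{8}
$$

We set $\psi_t^i(h)=0$ if $B_h$ is null.

**Lemma 5 (Lasting mistakes are shared).** *There are $K',\gamma>0$ with the following property. Let $j\in N^i$, $t_1=t_0+k$, $v<t_1$, and $1\le m\le k$. Let $E$ be the event that $i$ plays $a_f$ in all of the periods $t_0,\dots,t_1$, and let $G=\{a_v^j\ne a_f\}$. Then*

$$
\mathbb P_g(E\cap G)\le(k+1)e^{-r^*(k-m)}\,\mathrm{err}_{t_0}+K'e^{-\gamma m}\,\mathrm{err}_v.
$$

*Proof.* Write $\ell_w=\ell(\mathfrak s_w^i)$. For $t_0<w\le t_1-m$, let

$$
J_w=\{\ell_{w+1}+\dots+\ell_{t_1}\le r^*(t_1-w)\},\qquad X_w=\{\ell_w\le\alpha\}\cap J_w,\qquad X=\bigcup_wX_w.
$$

Markov's inequality gives $\mathbb P_g(J_w^c)\le e^{-r^*(t_1-w)}$. Since $r^*<\mathbb E_f\ell$ and $\mathbb E_fe^{-\ell}=1$, the Chernoff bound gives $\gamma>0$ with $\mathbb P_f(J_w)\le e^{-\gamma(t_1-w)}$.

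*Step 1: Outside $X$.* On $X^c$, either $\ell_w>\alpha$ for all $k-m$ values of $w$, or $J_w$ fails at the first $w$ with $\ell_w\le\alpha$. By (7),

$$
\mathbb P_g(X^c)\le e^{-r^*(k-m)}+\sum_we^{-r^*(w-t_0-1)}e^{-r^*(t_1-w)}\le(k+1)e^{-r^*(k-m)}.
$$

The event $X$ is independent of $a^i_{t_0}$. Hence $\mathbb P_g(E\cap X^c)\le(k+1)e^{-r^*(k-m)}\mathrm{err}_{t_0}$.

*Step 2: Inside $X_w$, in state $f$.* Fix $w$. Let $\mathcal K$ be generated by $i$'s signals before period $w$ and all signals of the other agents. In the *frozen play*, $i$ follows her strategy before period $w$ and plays $a_f$ from $w$ on, while the others follow their strategies. The frozen play is $\mathcal K$-measurable, and it agrees with actual play for as long as $i$ continues with $a_f$. Let $\tilde G\in\mathcal K$ be the event that $j$ does not play $a_f$ in period $v$ of the frozen play.

By (8), there are $\mathcal K$-measurable variables $b_w,\dots,b_{t_1}$ such that

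$$
\Lambda_z^i=b_z+\ell_w+\dots+\ell_z
$$

almost surely on the event that $i$ played $a_f$ in periods $w,\dots,z-1$. Define

$$
I=\{b_z+\alpha+\ell_{w+1}+\dots+\ell_z\ge\underline\lambda\ \text{ for all }z=w,\dots,t_1\}.
$$

Up to null sets, Lemma 4 gives the two inclusions

$$
E\cap G\cap\{\ell_w\le\alpha\}\subset\tilde G\cap I,\qquad\tilde G\cap I\cap\{\ell_w>\alpha+\kappa\}\subset G.
$$

The first holds because $\Lambda_z^i\ge\underline\lambda$ whenever $i$ plays $a_f$. For the second, induction on $z$ shows that $\Lambda_z^i>\overline\lambda$, and thus $a_z^i=a_f$, for $z=w,\dots,t_1$.

Given $\mathcal K$, the variables $\ell_{w+1},\dots,\ell_{t_1}$ are independent. The event $I$ is increasing in them, and $J_w$ is decreasing. The first inclusion and Harris's inequality yield

$$
\mathbb P_f(E\cap G\cap X_w)\le\mathbb P_f(\tilde G\cap I\cap J_w)\le\mathbb P_f(\tilde G\cap I)\,e^{-\gamma(t_1-w)}.
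$$

Moreover, $\ell_w$ is independent of $\tilde G\cap I$. So the second inclusion yields

$$
\mathbb P_f(\tilde G\cap I)\,\mu_f^i(\ell>\alpha+\kappa)\le\mathbb P_f(G)\le\mathrm{err}_v.
$$

*Step 3: Returning to state $g$.* The event $E\cap G\cap X$ lies in $\mathcal I^i_{t_1}$ and implies $a^i_{t_1}=a_f$. By (3) and Step 2,

$$
\mathbb P_g(E\cap G\cap X)\le K\sum_{w\le t_1-m}\frac{e^{-\gamma(t_1-w)}\,\mathrm{err}_v}{\mu_f^i(\ell>\alpha+\kappa)}\le K'e^{-\gamma m}\,\mathrm{err}_v.
$$

Adding the bound from Step 1 proves the lemma. ∎

*Proof of Theorem 4.* Suppose that (1) fails. Then $e^{\rho t}\mathrm{err}_t$ is unbounded for some $\rho\in(0,r^*)$. Let $\mathcal T$ be the infinite set of periods in which this sequence is at least $1$ and at least as large as all its earlier values. For each fixed $d\ge0$,

$$
\mathrm{err}_{t-d}\le e^{\rho d}\,\mathrm{err}_t\quad\text{for }t\in\mathcal T\text{ with }t>d,\qquad\frac{\beta_{t-d}}{\mathrm{err}_t}\to0\quad\text{along }\mathcal T.\tag{9}
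$$

We use the following events, whose dependence on $t$ is suppressed:

$$
E^i(d,k)=\{i\text{ plays }a_f\text{ in all of the periods }t-d-k,\dots,t-d\},\qquad G^j(d)=\{a^j_{t-d}\ne a_f\}.
$$

Call a family of events $Y(k)$ *negligible in state $g$* if

$$
\lim_{k\to\infty}\ \limsup_{t\in\mathcal T,\ t\to\infty}\ \frac{\mathbb P_g(Y(k))}{\mathrm{err}_t}=0,
$$

and likewise for state $f$.

Both inductions below rest on one inclusion. For any event $Y$, any agents $j,j'$, and any $d,d',k'\ge0$,

$$
Y\cap G^j(d)\ \subset\ \big(E^{j'}(d',k')\cap G^j(d)\big)\ \cup\ \bigcup_{d''=d'}^{d'+k'}\big(Y\cap G^{j'}(d'')\big).\tag{10}
$$

Suppose that, in a given state, $E^{j'}(d',k)\cap G^j(d)$ is negligible and $Y(k)\cap G^{j'}(d'')$ is negligible for every $d''\ge d'$. Then $Y(k)\cap G^j(d)$ is negligible as well. To see this, take limits in (10), first in $t$, then in $k$, and last in $k'$.

*Step 1: If $j\in N^i$ and $d>d_0\ge0$, then $E^i(d_0,k)\cap G^j(d)$ is negligible in state $g$.* Apply Lemma 5 with $t_1=t-d_0$, $v=t-d$, and $m=\lceil\sqrt k\rceil$. By (9), the probability of this event divided by $\mathrm{err}_t$ is at most

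$$
(k+1)e^{-r^*(k-m)+\rho(k+d_0)}+K'e^{-\gamma m+\rho d}.
$$

This tends to $0$ as $k\to\infty$, because $\rho<r^*$.

*Step 2: For all $i$ and $d_0\ge0$, the family $E^i(d_0,k)$ is negligible in state $g$.* We show by induction on $l$ that $E^i(d_0,k)\cap G^j(d)$ is negligible in state $g$ whenever there is a path of length $l$ from $i$ to $j$ and $d\ge d_0+l$. For $l=0$, this event is empty for large $k$. For $l\ge1$, let $j'$ precede $j$ on the path. Apply (10) with $Y=E^i(d_0,k)$ and $d'=d-1$, using Step 1 and the induction hypothesis.

Now take $d=d_0+n$. By strong connectivity, outside a negligible family, $E^i(d_0,k)$ implies that everybody plays $a_f$ in period $t-d$. By (5) with the states exchanged and by (9), this has probability $o(\mathrm{err}_t)$ in state $g$ along $\mathcal T$.

*Step 3: For all $i,j$ and $d\ge0$, the family $E^i(0,k)\cap G^j(d)$ is negligible in state $f$.* If $j'\in N^j$, then $E^{j'}(d+1,k)\in\mathcal I^j_{t-d}$. So (2) gives

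$$
\mathbb P_f\big(E^{j'}(d+1,k)\cap G^j(d)\big)\le K\,\mathbb P_g\big(E^{j'}(d+1,k)\big).
$$

By Step 2, the family on the left is negligible in state $f$.

We now use induction on the length of a shortest path from $j$ to $i$. For $j=i$, the event $E^i(0,k)\cap G^j(d)$ is empty for large $k$. Otherwise, let $j'$ follow $j$ on the path, and apply (10) with $Y=E^i(0,k)$ and $d'=d+1$.

*Step 4: The contradiction.* By (5), for every $j$ and $k$,

$$
\mathbb P_f(a_t^j\ne a_f)\le\sum_{i\in N}\mathbb P_f\big(E^i(0,k)\cap G^j(0)\big)+\big(1+nK(k+1)\big)\beta_{t-k}.
$$

Divide by $\mathrm{err}_t$, let $t\to\infty$ along $\mathcal T$, and then let $k\to\infty$. By Step 3 and (9), $\mathbb P_f(a_t^j\ne a_f)/\mathrm{err}_t\to0$ along $\mathcal T$.

The set $\mathcal T$ does not depend on the ordering of the states. So the same argument gives $\mathbb P_g(a_t^j\ne a_g)/\mathrm{err}_t\to0$ along $\mathcal T$. But these $2n$ ratios sum to $1$. This contradiction proves (1). ∎
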